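\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Pp}{\P_p}
\newcommand{\Ppc}{\P_{p_c}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\conn}{\longleftrightarrow}
\newcommand{\hits}{\longrightarrow}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\begin{document}

\title[The long-range one-arm exponent: a short proof]{A short proof of the one-arm exponent\\ for mean-field long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
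Hulshof proved that the one-arm exponent of mean-field long-range percolation with decay parameter $\alpha$ is $\frac12\min\{4,\alpha\}$, and that critical branching random walk has the same exponent. We give a short proof of both statements, for the whole range of $\alpha$ and $d$. It needs no regularity analysis of clusters and no estimate on the tail of the cluster volume. The new idea is to stop open paths at a random wall whose density falls off like the inverse square of the distance to a hyperplane. For such a wall a single triangle diagram controls the interaction between the parts of the cluster before and after the stopping point.
\end{abstract}

\maketitle

{\small
\noindent{\it MSC 2020.} 60K35, 60J80, 82B43.

\noindent{\it Key words and phrases.} Long-range percolation, branching random walk, one-arm exponent, triangle diagram.
}

\section{Introduction and main result}

This paper concerns the probability that a critical branching random walk (BRW), or a critical cluster of long-range percolation (LRP), leaves the cube $Q_r:=[-r,r]^d\cap\Zd$. Suppose that a step, or an edge, from $x$ to $y$ has probability of order $|x-y|^{-d-\alpha}$. Hulshof \cite{Hul15} showed that for BRW, and for LRP in the mean-field regime, the cube is left with probability of order $r^{-\rho}$, where
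\[
 \rho:=\tfrac12(4\wedge\alpha).
\]
The hard part is the upper bound for LRP. We show that it follows from a few first-moment computations. We also prove all the other parts of the theorem.

We begin with the models. Throughout, $|x|$ is the supremum norm and $\jb{x}:=1+|x|$.

\begin{defn}\label{def:D}
A one-step distribution with parameter $\alpha\in(0,\infty]$ is a probability distribution $D$ on $\Zd$ with $D(0)<1$ that is invariant under permutations and sign changes of the coordinates, and that satisfies $D(x)\asymp|x|^{-d-\alpha}$ for large $|x|$ if $\alpha<\infty$, and $D(x)\le C\mathrm e^{-c|x|}$ if $\alpha=\infty$.
\end{defn}

This includes every non-degenerate distribution allowed in \cite{Hul15}. We will often use that
\begin{equation}\label{e:tail}
 H(r):=\sum_{|x|>r}D(x)\le Cr^{-2\rho}\qquad\text{and}\qquad\sum_x|x|^\rho D(x)<\infty.
\end{equation}

Critical BRW is built on a Galton--Watson tree whose offspring number $\xi$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. The root is placed at $0$, and each child is displaced from its parent by an independent step with law $D$. We write $\{0\hits A\}$ for the event that some particle lies in $A$.

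In LRP each edge $\{x,y\}$ of the complete graph on $\Zd$ is open independently with probability $pD(y-x)$, where $p\le\|D\|_\infty^{-1}$. We write $\Pp$ for this measure and $\{x\conn A\}$ for the event that an open path joins $x$ to $A$. As in \cite{Hul15}, the percolation threshold $p_c$ is understood to be non-trivial, so that $1\le p_c<\|D\|_\infty^{-1}$, and the mean-field hypothesis is
\begin{equation}\label{e:twopt}
 \tau(x):=\Ppc(0\conn x)\asymp\jb{x}^{(2\wedge\alpha)-d}.
\end{equation}
(Since $\tau>0$, it makes no difference whether this is assumed for large $x$ or for all $x$.) Chen and Sakai \cite{CS15} verified \eqref{e:twopt} for a class of spread-out models whenever $\alpha\ne2$ and $d>3(2\wedge\alpha)$.

\begin{thm}[Hulshof \cite{Hul15}]\label{thm:oa}
Let $D$ be as in Definition \ref{def:D}.

\emph{(a)} For critical BRW with $\alpha\in(0,\infty]$ and $d\ge1$,
\[
 \P(0\hits Q_r^c)\asymp r^{-(4\wedge\alpha)/2}.
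\]

\emph{(b)} For LRP with $\alpha\in(0,2)\cup(2,\infty)$ and $d>3(2\wedge\alpha)$ that satisfies \eqref{e:twopt},
\[
 \Ppc(0\conn Q_r^c)\asymp r^{-(4\wedge\alpha)/2}.
\]
\end{thm}

We add some remarks on the proof and its antecedents.

\begin{rk}[Earlier proofs]
The upper bound for LRP in \cite{Hul15} uses the volume tail of Barsky and Aizenman \cite{BA91} and adapts the regularity analysis of Kozma and Nachmias \cite{KN11}, which takes over twenty pages. We know of no other proof for LRP. For finite-range percolation there are three recent simplifications of \cite{KN11}. Asselah, Schapira and Sousi \cite{ASS25} use a simpler notion of regular point. Van Engelenburg, Garban, Panis and Severo \cite{EGPS25} reduce the problem to a sharp bound on a subcritical correlation length, which they take from the perturbative analysis of Duminil-Copin and Panis \cite{DP24}. Panis and Schapira \cite{PS26} derive that bound from the two-point function by reversing the Simon--Lieb inequality. For this they use Aizenman's volume estimates and prove that boundary points of the cluster are regular on average. Thus each of these proofs rests either on regular points or on \cite{DP24}. Ours uses neither, and it also applies to finite-range models (Remark~\ref{rk:finite}).
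\end{rk}

\begin{rk}[What is borrowed and what is new]
The induction in Section \ref{sec:ub} follows \cite{EGPS25}. Lemma \ref{lem:entropy} is the entropic bound of Dewan and Muirhead \cite{DM23}; see also Hutchcroft \cite{Hut22}. Lemma \ref{lem:piv} combines the triangle estimate of Aizenman and Newman \cite{AN84} with the disjointness of pivotal events that underlies \cite{PS26}. A reversed Simon--Lieb inequality with an additive error appears in \cite{DP24}, and both \cite{DP24} and \cite{PS26} bound the correlation length through the susceptibility. For the metric graph free field, entropy has been combined with killing in \cite{Gao26,RSZ26}, using the random walk structure of that model.

The new ingredient is the soft wall of Section \ref{sec:wall}. If paths are stopped at a sharp boundary, the error in Lemma \ref{lem:piv} involves connections to points away from the boundary, and these are hard to compare with the main term. If paths are also stopped at distance $k$ from the boundary with probability $(1+k/M)^{-2}$, the error is at most $C/M$ times the very quantity being estimated, and it can be absorbed.
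\end{rk}

\begin{rk}[The other bounds]
The lower bounds use familiar moment arguments; compare \cite{HHH14,Hul15,KN11}. The upper bound for BRW uses a barrier of Keller--Osserman type for the convolution equation from which Lalley and Shao \cite{LS15} obtained exact asymptotics under stronger moment assumptions.
\end{rk}

\begin{rk}[The case $\alpha\le2$]
Part (a) includes $\alpha=2$ and $d\le2\wedge\alpha$, which the statement in \cite{Hul15} leaves out. In particular there is no logarithmic correction at $\alpha=2$. For $\alpha<2$ the proof of (b) uses \eqref{e:twopt} only to know that $\sum_x\tau(x)=\infty$ and that $(\tau*\tau*\tau)(x)\to0$ as $|x|\to\infty$. Under these two conditions it works unchanged for $\alpha=2$.
\end{rk}

\subsection{Notation and definitions}

\subsubsection*{General notation}
For either model, $\gamma(r)$ is the probability in Theorem \ref{thm:oa}, and $r$ is a large integer. Constants $c,C\in(0,\infty)$ depend only on the model and may vary between occurrences. We use the elementary convolution bound \cite[Proposition 1.7(i)]{HHS03}: for $s\ge t>0$,
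\begin{equation}\label{e:conv}
 \sum_{y\in\Z^n}\jb{y}^{-s}\jb{x-y}^{-t}\le
 \begin{cases}C\jb{x}^{-t}&\text{if }s>n,\\ C\jb{x}^{n-s-t}&\text{if }s<n<s+t.\end{cases}
\end{equation}

\subsubsection*{Notation for LRP}
With $a:=2\wedge\alpha$, the bounds \eqref{e:twopt} and \eqref{e:conv} give
\begin{equation}\label{e:diagrams}
 \tau^{*2}(x)+(D*\tau^{*2})(x)\le C\jb{x}^{2a-d}\qquad\text{and}\qquad\tau^{*3}(x)\le C\jb{x}^{3a-d}.
\end{equation}
Let $\Ccal$ be the open cluster of $0$, viewed as a graph with $|\Ccal|$ vertices. An edge \emph{touches} $\Ccal$ if it has an endpoint in $\Ccal$. This event is independent of the status of the edge, since a path from $0$ can be stopped at the first endpoint it meets. We write
\[
 \tau_p(x):=\Pp(0\conn x),\qquad\tau_p(B):=\sum_{x\in B}\tau_p(x),\qquad\chi(p):=\tau_p(\Zd).
\]

We use two classical results on percolation. The first is the BK inequality \cite{BK85}: the probability that several connections occur along edge-disjoint paths is at most the product of their probabilities. The second is that $\chi(p)<\infty$ for $p<p_c$ \cite{AB87,DT16}.\footnote{These papers use edge probabilities $1-\mathrm e^{-\beta J}$. Take $p<q<p_c$ and $J=-\log(1-qD)$. Then $\beta_c\ge1$, and the model with $\beta=p/q$ dominates $\Pp$.}

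\subsubsection*{Marked edges}
Given a function $m$ from the edges to $[0,1]$, we \emph{mark} each edge $\{u,v\}$ with probability $m(u,v)$, independently of everything else. A path is \emph{clean} if its edges are open and unmarked. We set
\[
 g(u):=\Pp(\text{a clean path joins $0$ to $u$})\le\tau_p(u).
\]
Applying the BK inequality conditionally on the marks, and then averaging, gives two bounds. First, for $u\ne v$ and $A\subseteq\Zd$,
\begin{multline}\label{e:first}
 \Pp\big(\text{some open self-avoiding path from $0$ to $A$ has $(u,v)$ as its first marked step}\big)\\
 \le g(u)\,pD(v-u)\,m(u,v)\,\Pp(v\conn A).
\end{multline}
(The clean part of the path avoids $\{u,v\}$, so it does not involve the mark of that edge.) Second, following an open path from $w$ to $0$ until it first meets the clean path, at $z$ say,
\begin{equation}\label{e:tree}
 \Pp(\text{a clean path joins $0$ to $u$, and }0\conn w)\le\sum_zg(z)\tau_p(u-z)\tau_p(w-z).
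\end{equation}
For $m\equiv0$ this is the tree-graph inequality of \cite{AN84}, and it gives $\E_p[|\Ccal|^2]\le\chi(p)^3$.

\subsection{The structure of this paper}
Sections \ref{sec:lb} and \ref{sec:ub} contain the proofs of the lower and upper bounds. For LRP they are subject to Lemma \ref{lem:sub} and Proposition \ref{prop:wall}, which are proved in Sections \ref{sec:sub} and \ref{sec:wall}.

\section{Proof of the lower bounds in Theorem \ref{thm:oa}}\label{sec:lb}

Call a step or an edge \emph{long} if its length exceeds $2r$. At least one of its endpoints then lies outside $Q_r$.

For BRW we use the increasing function $f(s):=1-\E[(1-s)^\xi]$. It is strictly concave, with $f(0)=0$, $f'(0)=1$ and $f''(0)=-\sigma^2$. Hence
\begin{equation}\label{e:f}
 cs^2\le s-f(s)\le Cs^2\qquad\text{for }s\in[0,1].
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:oa}(a)]
Let $\alpha\le4$ and $h:=H(2r)\asymp r^{-\alpha}$. The probability $q$ that some step is long satisfies $q=f(h+(1-h)q)$, so \eqref{e:f} gives $h(1-q)\le C(h+q)^2$. Since $1-q\ge\P(\xi=0)>0$, we get $\gamma(r)\ge q\ge c\sqrt h-h\ge cr^{-\alpha/2}$.

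Let $\alpha>4$. The size of generation $r^2$ has mean $1$ and second moment $1+\sigma^2r^2$, so this generation is non-empty with probability at least $cr^{-2}$. Given the tree, any fixed member of it lies outside $Q_r$ with probability at least $c$, by the central limit theorem.
\end{proof}

For LRP we work slightly below $p_c$, where the following estimates hold.

\begin{lem}\label{lem:sub}
Under the assumptions of Theorem \ref{thm:oa}(b), let $p=p_c-\vep$ with $\vep\in(0,\frac12]$. Then
\begin{equation}\label{e:chi}
 \vep^{-1}\le\chi(p)\le C\vep^{-1}.
\end{equation}
If $\alpha>2$, then there is a constant $c_0>0$ such that
\begin{equation}\label{e:near}
 \tau_p(x)\ge\tfrac12\tau(x)\qquad\text{whenever }\vep\jb{x}^2\le c_0.
\end{equation}
\end{lem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:oa}(b) subject to Lemma \ref{lem:sub}]
We use the inequality $\gamma(r)\ge\Pp(N>0)\ge\E_p[N]^2/\E_p[N^2]$ for a suitable $N$ and $p=p_c-\vep$.

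If $\alpha>4$, take $\vep=c_0(1+2r)^{-2}$ and let $N$ count the vertices of $\Ccal$ in $Q_{2r}\setminus Q_r$. Then $\E_p[N]\ge cr^2$ by \eqref{e:near}, and $\E_p[N^2]\le\chi(p)^3\le Cr^6$. So $\gamma(r)\ge cr^{-2}$.

If $\alpha\le4$, take $\vep=r^{-\alpha/2}$ and let $N$ count the open long edges of $\Ccal$. Put $h:=pH(2r)\asymp\vep^2$. Since touching $\Ccal$ is independent of being open,
\[
 \tfrac12h\chi(p)\le\E_p[N]\le h\chi(p).
\]
Now delete two distinct open edges from $\Ccal$. Either both touch the remaining cluster of $0$, or exactly one does and its other endpoint is joined to the second edge within a different cluster. By independence and the BK inequality,
\[
 \E_p[N(N-1)]\le h^2\big(\E_p[|\Ccal|^2]+2\chi(p)^2\big)\le3h^2\chi(p)^3.
\]
By \eqref{e:chi} we have $\E_p[N]\ge c\vep$ and $\E_p[N^2]\le C\vep$. So $\gamma(r)\ge cr^{-\alpha/2}$.
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{thm:oa}}\label{sec:ub}

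The set $Q_r^c$ is a union of $2d$ half-spaces. By symmetry it suffices to bound the probability of reaching $\{x:x_1>r\}$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:oa}(a)]
Let $X$ be the first coordinate of a step, and let $u_n(k)$ be the probability that some particle of generation at most $n$ has first coordinate at least $k$. For $k\le0$ we have $u_n(k)=1$. For $k\ge1$ we have $u_0(k)=0$ and $u_{n+1}(k)=f(\E[u_n(k-X)])$. For $M\ge1$ define
\[
 w(k):=\Big(\frac{M}{M+\max\{k,0\}}\Big)^\rho.
\]
We show that $f(\E[w(k-X)])\le w(k)$ for all $k\ge1$ if $M$ is large. Induction then gives $u_n\le w$ for all $n$, and hence $\gamma(r)\le2d\,w(r)\le Cr^{-\rho}$.

Fix $k\ge1$ and put $t:=M+k$. If $|X|\le t/2$, then Taylor's formula and $\rho\le2$ give
\[
 w(k-X)\le w(k)(1-X/t)^{-\rho}\le w(k)\big(1+\rho X/t+C|X/t|^\rho\big).
\]
Otherwise we use $w\le1$. The linear term averages to zero by symmetry. By \eqref{e:tail} and the identity $t^{-\rho}=M^{-\rho}w(k)$,
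\[
 s:=\E[w(k-X)]\le w(k)(1+Ct^{-\rho})+Ct^{-2\rho}\le w(k)+CM^{-\rho}w(k)^2,
\]
where $C$ does not depend on $M$. If $s\le w(k)$, then $f(s)\le s\le w(k)$. If $s>w(k)$, then \eqref{e:f} gives $f(s)\le s-cw(k)^2$, and this is at most $w(k)$ once $CM^{-\rho}\le c$.
\end{proof}

We turn to LRP. An edge \emph{crosses level $j$} if exactly one of its endpoints lies in $\{x:x_1\le j\}$. A \emph{wall at level $j$} is a marking function $m$ that equals $1$ on all such edges. Its \emph{flux} at parameter $p$ is
\[
 \varphi:=\sum_{u\ne v}g(u)\,pD(v-u)\,m(u,v),
\]
where the sum is over ordered pairs. This is a randomized version of the quantity $\varphi_p(S)$ of \cite{DT16}. The induction is driven by the following proposition.

\begin{prop}\label{prop:wall}
Under the assumptions of Theorem \ref{thm:oa}(b), let $p=p_c-\vep$ with $\vep\in(0,\frac12]$. For every $r\ge1$ there is a wall at some level $j\in\{1,\dots,r\}$ whose flux satisfies
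\[
 \varphi\le\begin{cases}C(\vep r^\rho)^{-1}&\text{if }\alpha<2,\\ C(\vep r^2)^{-1/2}&\text{if }\alpha>2.\end{cases}
\]
\end{prop}

To pass from $p$ back to $p_c$ we use the entropic bound of \cite{DM23}, in the following form.

\begin{lem}\label{lem:entropy}
For $p=p_c-\vep$ with $\vep\in(0,\frac12]$, and for every $A\subseteq\Zd$,
\[
 \Ppc(0\conn A)\le2\,\Pp(0\conn A)+C\vep^2\chi(p).
\]
\end{lem}

\begin{proof}
Let $\mu$ and $\nu$ be the laws of the graph $\Ccal$ under $\Pp$ and $\Ppc$. We merge all infinite graphs into one state, which has $\mu$-measure zero. For an edge $e=\{u,v\}$ with $D_e:=D(v-u)>0$, let $L_e$ equal $\log\frac p{p_c}$ if $e$ is open and $\log\frac{1-pD_e}{1-p_cD_e}$ if $e$ is closed. Specifying a finite cluster amounts to specifying the status of the edges that touch it, so
\[
 L:=\log\frac{\mu(\Ccal)}{\nu(\Ccal)}=\sum_{e\text{ touches }\Ccal}L_e.
\]
We have $\E_p|L_e|\le CD_e$, and $\log t\le t-1$ gives $\E_p[L_e]\le\vep^2D_e/(p_c(1-p_cD_e))\le C\vep^2D_e$. Moreover, $L_e$ is independent of the event that $e$ touches $\Ccal$, and $\sum_eD_e\Pp(e\text{ touches }\Ccal)\le\chi(p)$. Therefore
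\[
 \sum_G\big(\sqrt{\mu(G)}-\sqrt{\nu(G)}\big)^2=2\,\E_p[1-\mathrm e^{-L/2}]\le\E_p[L]\le C\vep^2\chi(p).
\]
Now sum the inequality $\nu\le2\mu+2(\sqrt\mu-\sqrt\nu)^2$ over the infinite state and the finite graphs that meet $A$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:oa}(b) subject to Lemma \ref{lem:sub} and Proposition \ref{prop:wall}]
Write $\pi_p(r):=\Pp(0\conn\{x:x_1>r\})$ and $\pi:=\pi_{p_c}$. Take $\vep=Kr^{-\rho}$ and $p=p_c-\vep$. Since $\rho\le2$, we can fix $K$ so large that Proposition \ref{prop:wall} gives a wall with $\varphi\le\frac1{36}$ whenever $\vep\le\frac12$, say for $r\ge r_0$.

An open path from $0$ to $\{x:x_1>3r\}$ crosses the wall. It therefore has a first marked step $(u,v)$, and $u_1\le r$. If $|v-u|\le r$, then $v_1\le2r$, so the last factor in \eqref{e:first} is at most $\pi(r)$. Otherwise we bound that factor by $1$. Summing over $(u,v)$ gives
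\[
 \pi_p(3r)\le\varphi\,\pi(r)+p\,\chi(p)H(r).
\]
By Lemma \ref{lem:entropy}, \eqref{e:chi} and \eqref{e:tail},
\[
 \pi(3r)\le\tfrac1{18}\pi(r)+C\vep^{-1}r^{-2\rho}+C\vep\le\tfrac1{18}\pi(r)+Cr^{-\rho}.
\]
As $3^\rho\le9$, it follows that $(3r)^\rho\pi(3r)\le\frac12r^\rho\pi(r)+C$. So $r^\rho\pi(r)$ is bounded along the sequence $3^nr_0$, and by monotonicity of $\pi$ it is bounded for all $r$.
\end{proof}

\section{The proof of Lemma \ref{lem:sub}}\label{sec:sub}

We need a lower bound to go with \eqref{e:first}. It is used here with constant $m$, and in the next section with a wall. For $b\in\Zd\setminus\{0\}$ define
\[
 T_b(y):=\tau(y)\,\tau^{*2}(y+b),\qquad\text{so that}\qquad\sum_yT_b(y)=\tau^{*3}(b).
\]

\begin{lem}\label{lem:piv}
For $p<p_c$, any marking function $m$, any $b\ne0$ and any $B\subseteq\Zd$,
\begin{equation}\label{e:piv}
 \tau_p(B)\ge pD(b)\sum_um(u,u+b)\Big[g(u)\,\tau_p(B-u-b)-\chi(p)\,(g*T_b)(u)\Big].
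\end{equation}
\end{lem}

\begin{proof}
Write $v=u+b$. Let $F(u,x)$ be the event that a clean path joins $0$ to $u$, that $v\conn x$, and that $v\notin\Ccal$. Let $E(u,x)$ be the event that $\{u,v\}$ is open and marked, and that $F(u,x)$ occurs once this edge is closed. The last condition is implied by $F(u,x)$, and it involves neither the status nor the mark of $\{u,v\}$. Hence
\[
 \Pp(E(u,x))\ge pD(b)\,m(u,v)\,\Pp(F(u,x)).
\]
All open self-avoiding paths from $0$ to $x$ pass through the open pivotal edges for $\{0\conn x\}$ in the same order. On $E(u,x)$ the edge $\{u,v\}$ is the first marked one among them. So for fixed $x$ the events $E(u,x)$ are disjoint subsets of $\{0\conn x\}$, and
\begin{equation}\label{e:disjoint}
 \tau_p(x)\ge pD(b)\sum_um(u,u+b)\,\Pp(F(u,x)).
\end{equation}

To bound $\Pp(F(u,x))$, condition on $\Ccal$ and on the marks. The edges that do not touch $\Ccal$ keep their original law. By the BK inequality, an open self-avoiding path from $v$ to $x$ through a given vertex $w$ exists with probability at most $\tau_p(w-v)\tau_p(x-w)$. So the conditional probability that $v\conn x$ and $v\notin\Ccal$ is at least
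\[
 \tau_p(x-v)-\sum_{w\in\Ccal}\tau_p(w-v)\tau_p(x-w).
\]
Integrating over the event that a clean path joins $0$ to $u$, and using \eqref{e:tree}, we get
\[
 \Pp(F(u,x))\ge g(u)\tau_p(x-v)-\sum_{z,w}g(z)\,\tau(u-z)\,\tau(w-z)\,\tau(w-v)\,\tau_p(x-w).
\]
Summed over $x\in B$, the last term is at most $\chi(p)\sum_zg(z)T_b(u-z)$. Inserting this in \eqref{e:disjoint} proves \eqref{e:piv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sub}]
Let $q\in(p,p_c]$ and $m\equiv1-p/q$. Under $\P_q$ the open unmarked edges have law $\Pp$, so $g=\tau_p$.

By \eqref{e:diagrams} we can fix $b\ne0$ with $D(b)>0$ and $\tau^{*3}(b)\le\frac12$. For $q<p_c$, Lemma \ref{lem:piv} at parameter $q$ with $B=\Zd$ gives
\[
 \chi(q)\ge\tfrac12(q-p)D(b)\,\chi(p)\chi(q).
\]
Dividing by $\chi(q)$ and letting $q\uparrow p_c$ proves the upper bound in \eqref{e:chi}.

For $q=p_c$, summing \eqref{e:first} over $(u,v)$ gives
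\begin{equation}\label{e:sprinkle}
 \tau\le\tau_p+\vep\,\tau_p*D*\tau.
\end{equation}
So the finite number $S_n:=\sup_y\tau_{p_c}(Q_n+y)$ satisfies $S_n\le\chi(p)+\vep\chi(p)S_n$. Since $S_n\to\infty$ by \eqref{e:twopt}, we must have $\vep\chi(p)\ge1$. Finally, if $\alpha>2$, then \eqref{e:sprinkle}, \eqref{e:diagrams} and \eqref{e:twopt} give $\tau(x)-\tau_p(x)\le C\vep\jb{x}^{4-d}\le C\vep\jb{x}^2\tau(x)$, which proves \eqref{e:near}.
\end{proof}

\section{The proof of Proposition \ref{prop:wall}}\label{sec:wall}

We define a wall $m_j$ at every level $j$, write $g_j$ and $\varphi_j$ for the associated quantities, and average over $j$. We abbreviate $\chi:=\chi(p)$.

\begin{proof}[Proof of Proposition \ref{prop:wall} for $\alpha<2$]
Mark only the edges that cross level $j$. Since $\rho\le1$, an edge of length $n$ crosses at most $n\wedge r\le n^\rho r^{1-\rho}$ of the levels $1,\dots,r$. Using $g_j\le\tau_p$, \eqref{e:tail} and \eqref{e:chi},
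\[
 \frac1r\sum_{j=1}^r\varphi_j\le p\,\chi\,r^{-\rho}\sum_y|y|^\rho D(y)\le\frac C{\vep r^\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall} for $\alpha>2$]
Here $d\ge7$. Let $M$ be a large integer. Until we fix it, no constant depends on it. Set
\[
 b:=(0,M,0,\dots,0),\qquad V(k):=(1+|k|/M)^{-2},
\]
and define the \emph{soft wall}
\[
 m_j(u,v):=\begin{cases}1&\text{if $\{u,v\}$ crosses level $j$,}\\ V(u_1-j)&\text{if }u_1=v_1,\\ 0&\text{otherwise.}\end{cases}
\]
An edge at $u$ that crosses level $j$ has length at least $|u_1-j|$. By \eqref{e:tail} such edges have total $D$-weight at most $C\jb{u_1-j}^{-2}\le CV(u_1-j)$. Therefore
\[
 \varphi_j\le C\Phi_j,\qquad\text{where}\qquad\Phi_j:=\sum_ug_j(u)V(u_1-j)\le\chi<\infty.
\]
With $\ell:=\vep^{-1/2}$, it thus suffices to prove that
\begin{equation}\label{e:goal}
 \sum_{j\in\Z}\Phi_j\le C\ell.
\end{equation}
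We apply Lemma \ref{lem:piv} to $m_j$ and the slab $B_j:=\{x:|x_1-j|\le2\ell\}$. Note that $m_j(u,u+b)=V(u_1-j)$.

\medskip\noindent\emph{The main term.}
By \eqref{e:near}, \eqref{e:twopt} and \eqref{e:chi} we have $\tau_p(Q_\ell)\ge c\ell^2\ge c_1\chi$ for some constant $c_1>0$. (For bounded $\ell$, use $\tau_p(0)=1$.) If $|u_1-j|\le\ell$, then $B_j-u-b$ contains $Q_\ell$. Hence
\begin{equation}\label{e:main}
 \sum_uV(u_1-j)\,g_j(u)\,\tau_p(B_j-u-b)\ge c_1\chi\,(\Phi_j-R_j),
\end{equation}
where $R_j:=\sum_{u:\,|u_1-j|>\ell}\tau_p(u)V(u_1-j)$.

\medskip\noindent\emph{The error term.}
Let $t(k):=\sum_{y:\,y_1=k}T_b(y)$. By \eqref{e:twopt} and \eqref{e:diagrams},
\[
 T_b(y)\le C\jb{y}^{2-d}\jb{y+b}^{4-d}\le C\big(\jb{y}^{6-2d}+\jb{y+b}^{6-2d}\big).
\]
Dropping the first coordinate in the middle expression and applying \eqref{e:conv} on $\Z^{d-1}$ gives $t(k)\le CM^{5-d}$. Summing the last expression over the hyperplane $\{y_1=k\}$ gives $t(k)\le C\jb{k}^{5-d}$. Since $d\ge7$, these two bounds imply
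\[
 t(k)\le C(M+|k|)^{-2}=CM^{-2}V(k).
\]
For any integers $i$ and $k$, one of $|k|$ and $|i+k|$ is at least $|i|/2$. Also $V(i/2)\le4V(i)$ and $\sum_kV(k)\le3M$. It follows that $\sum_kV(k)V(i+k)\le24M\,V(i)$, and so
\begin{equation}\label{e:error}
 \sum_uV(u_1-j)\,(g_j*T_b)(u)=\sum_zg_j(z)\sum_kt(k)V(z_1-j+k)\le\frac{C_1}M\,\Phi_j
\end{equation}
for some constant $C_1$.

\medskip\noindent\emph{Conclusion.}
Fix $M$ so large that $C_1/M\le c_1/2$ and $D(b)>0$. Inserting \eqref{e:main} and \eqref{e:error} in \eqref{e:piv} gives $\tau_p(B_j)\ge pD(b)\,c_1\chi\,(\frac12\Phi_j-R_j)$, that is,
\[
 \Phi_j\le2R_j+C\,\tau_p(B_j)/\chi.
\]
Every vertex lies in at most $4\ell+1$ of the slabs, so $\sum_j\tau_p(B_j)\le(4\ell+1)\chi$. By \eqref{e:chi},
\[
 \sum_jR_j=\chi\sum_{|k|>\ell}V(k)\le C\chi/\ell\le C\ell.
\]
This proves \eqref{e:goal}. The proofs of Proposition \ref{prop:wall} and Theorem \ref{thm:oa} are complete.
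\end{proof}

\begin{rk}[Short-range models]\label{rk:finite}
Let $\alpha=\infty$ and $d>6$. Assume \eqref{e:twopt}, and that $D(\mathbf e)>0$ for $\mathbf e=(0,1,0,\dots,0)$. The only obstacle to the proof above is that $D(b)$ may vanish for $b=M\mathbf e$. We replace the edge $\{u,u+b\}$ by the segment of $M$ unit edges, and $V$ by $V/2$. In both applications of Lemma \ref{lem:piv} the marking function then takes the constant value $m(u,u+b)\le\frac12$ along this segment.

On $F(u,x)$, let $i\in\{1,\dots,M\}$ be minimal such that $u+i\mathbf e\conn x$. Make the first $i-1$ edges of the segment open and unmarked, and make the $i$th open and marked. The first $i-1$ edges do not touch the cluster of $x$. So the new configuration lies in $E(u+(i-1)\mathbf e,x)$, defined with $\mathbf e$ in place of $b$. For each fixed $i$, resampling these $i$ edges produces this change with probability at least $(pD(\mathbf e)/2)^Mm(u,u+b)$. Thus \eqref{e:disjoint} and \eqref{e:piv} hold with $M^{-1}(pD(\mathbf e)/2)^M$ in place of $pD(b)$. The rest of the proof is unchanged and gives $\gamma(r)\asymp r^{-2}$, which for finite-range models is the one-arm theorem of Kozma and Nachmias \cite{KN11}.
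\end{rk}

\end{document}
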